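\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\gen}[1]{\langle #1\rangle}
\let\eps=\varepsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Picky elements and the $p$-length]{The order of a picky element\\ and the $p$-length of a finite group}
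\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $p$-element of a finite group $G$ is picky if it lies in just one Sylow
$p$-subgroup. When $G$ is $p$-solvable of $p$-length $k$ with $O_p(G)=1$, such
an element has order at least $p^{k/2}$ by a theorem of Rae, who suggested that
the true bound might be $p^k$. We show that this is so precisely when $p\ne3$.
We also extend Rae's theorem to all finite groups, and find the best possible
bound in that generality for $p\ge5$.
\end{abstract}

\keywords{picky elements, $p$-length, Hall--Higman type theorems,
  fixed-point-free action}

\subjclass[2020]{20D20, 20D10; secondary: 20C15, 20D45}


\maketitle

\section{Introduction}
Let $p$ be a prime and $G$ a finite group. A $p$-element $x\in G$ is called
\emph{picky} if exactly one Sylow $p$-subgroup of $G$ contains it. Such elements
control the covering of the set of $p$-elements by Sylow subgroups \cite{MMM24},
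and they are the subject of recent local-global conjectures on character values
\cite{Mo26}. Their influence on the structure of $G$ was studied much earlier.
In connection with a conjecture of Thompson, Rae \cite{Ra73} showed that a picky
element of a $p$-solvable group of $p$-length $k$ satisfies
$$o(x)\ge p^{k/2},$$
and he suggested that this might be improved to $o(x)\ge p^k$; see
\cite[Thm~2.2]{Mo26} and the comment following it. Since $x$ is picky if and
only if its image in $G/O_p(G)$ is, statements of this kind need to be
normalised, and we always understand them for groups with $O_p(G)=1$. Factoring
out $O_p(G)$ changes $k$ by at most one. Our first result decides Rae's question
for every prime.

\begin{thmA}   \label{t:solv}
 Let $G$ be a finite $p$-solvable group of $p$-length $k$ with $O_p(G)=1$, and
 let $x\in G$ be a picky $p$-element. If $p\ne3$, then
 $$o(x)\ge p^k,$$
 and equality occurs for every $k$. For $p=3$ and every $k\ge2$ there is a
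 solvable example with $o(x)=3^{k-1}$.
\end{thmA}

Moret\'o \cite[\S2]{Mo26} observed that picky elements appear to have large
order in arbitrary finite groups too, and asked for a precise statement. The
natural measure is the \emph{generalised $p$-length}, obtained by putting the
generalised Fitting subgroup in place of $O_p$ in the upper $p$-series (see
Section~\ref{ss:length}). For $p$-solvable groups this is the usual $p$-length.
We prove:

\begin{thmA}   \label{t:all}
 Let $G$ be any finite group of generalised $p$-length $k$ with $O_p(G)=1$, and
 let $x\in G$ be a picky $p$-element. Then
 \begin{itemize}
  \item[(a)] $o(x)\ge p^{k/2}$; and
  \item[(b)] $o(x)\ge p^{k-1}$ if $p\ge5$, where equality occurs for every
   $k\ge2$.
 \end{itemize}
\end{thmA}

Picky elements arise in particular from automorphisms without fixed points on
$p'$-sections. For odd $p$, Espuelas \cite{Es87} bounded the $p$-length in this
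more restrictive situation by means of a non-coprime form of Shult's theorem
\cite{Sh65}, and the case $p\ge5$ of Theorem~\ref{t:solv} is close to his work.
The main content of Theorem~\ref{t:solv} lies at the prime~$2$, where it gives:

\begin{corA}   \label{c:aut}
 Let $G$ be a finite solvable group with an automorphism $\alpha$ of order $2^n$
 which has no non-trivial fixed points on any $\alpha$-invariant section of odd
 order. Then $G$ has $2$-length at most $n+1$.
\end{corA}

Our arguments follow the strategy of Hall and Higman \cite{HH56}. One would like
the order of $x$ to drop each time a layer is removed from the bottom of $G$.
This can fail, and we describe the failures by a character estimate for normalisers
of groups of symplectic type (Proposition~\ref{p:shult}). For odd $p$ they come
from transvections, which accounts for the counterexamples at $p=3$. For $p=2$
and $G$ solvable they come from the group $3^{1+2}\!:\!2$, and we show that the
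loss is always made up higher in the group. A difficulty of the same kind occurs
in the work of Gross \cite{Gr65} and Bryukhanova \cite{Br79} on the $2$-length
and the exponent. For Theorem~\ref{t:all}(b) the point is that $x$ and its Sylow
subgroup have the same orbits on the simple factors of a non-abelian chief
factor of order divisible by $p$. Together with a bound for permutation groups
(Proposition~\ref{p:perm}) this prevents losses from accumulating.

Two cases are not settled exactly. For $p=3$ and $o(x)=3^n>1$ we only show that
the largest possible $k$ lies between $n+1$ and $2n$, and for $p=2$ and
non-solvable $G$ we do not claim that Theorem~\ref{t:all}(a) is best possible.
The proof of Theorem~\ref{t:all} depends on the classification of finite simple
groups, through the results quoted in Section~\ref{ss:simple}. That of
Theorem~\ref{t:solv} does not, though we use the odd order theorem freely.

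\medskip
\subsection*{Structure of the paper}
Section~\ref{s:back} contains the basic facts on picky elements and on the
generalised $p$-length. In Section~\ref{s:lin} we study $p$-elements of linear
groups which fix no non-zero vector. The bounds for $p$-solvable groups are
obtained in Section~\ref{s:solv} and those for arbitrary groups in
Section~\ref{s:all}. In Section~\ref{s:ex} we construct the extremal examples
and complete the proofs of the results stated above.

\section{Background material}   \label{s:back}
All groups are finite. We keep the same letter for an element and for its images
in quotient groups. Whenever $x\ne1$ is a $p$-element, $y$ denotes an element of
order $p$ in $\gen x$. If $p=2$ and $o(x)\ge4$, then $w$ denotes an element of
order $4$ in $\gen x$, so that $y=w^2$.

\subsection{Picky elements}
We call a pair $(G,x)$ \emph{reduced} if $O_p(G)=1$ and $x\in G$ is a picky
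$p$-element. If $(G,1)$ is reduced, then $G$ is a $p'$-group.

\begin{lem}   \label{l:picky}
 Let $P$ be a Sylow $p$-subgroup of $G$, let $x\in P$ and $N\unlhd G$.
 \begin{enumerate}
  \item[\rm(a)] If $x$ is picky, then $P$ contains every $p$-subgroup normalised
   by $x$. Moreover $x$ is picky in every subgroup containing it, and in $G/N$.
  \item[\rm(b)] If $x$ is picky and $N$ is a $p'$-group, then $C_N(x)=C_N(P)$.
  \item[\rm(c)] Let $x$ be picky in $G/N$. If $N$ is a $p$-group, or a
   $p'$-group with $C_N(x)=1$, then $x$ is picky in $G$.
 \end{enumerate}
\end{lem}

\begin{proof}
If $x$ normalises the $p$-group $D$, then $D\gen x$ lies in a Sylow subgroup,
which must be $P$. This gives the first two claims in (a). The preimage of a
Sylow subgroup of $G/N$ containing $x$ contains a Sylow subgroup of $G$ through
$x$, so equals $PN$. In (b), $C_N(x)$ normalises $P$, whence
$[C_N(x),P]\le N\cap P=1$. In (c), any Sylow subgroup containing $x$ lies in
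$PN$, so is $P^u$ with $u\in N$. If $N$ is a $p$-group this is $P$. Otherwise
$uxu^{-1}\in P\cap xN=\{x\}$ and so $u=1$.
\end{proof}

\begin{lem}   \label{l:comp}
 Let $x\in G$ be picky and let $S_1\times\cdots\times S_t$ be a non-abelian
 chief factor of $G$ of order divisible by $p$, with $S_i$ simple. Then the
 stabiliser of $S_i$ in $\gen x$ normalises only one Sylow $p$-subgroup of
 $S_i$. In particular it acts non-trivially on $S_i$, so $x\ne1$ and $y$
 normalises every $S_i$.
\end{lem}

\begin{proof}
We may assume that the chief factor is a minimal normal subgroup. If the
stabiliser normalises the Sylow subgroup $D_i$ of $S_i$, then the
$\gen x$-conjugates of $D_i$ generate a $p$-group. So $D_i=P\cap S_i$ by
Lemma~\ref{l:picky}(a), where $P$ is the Sylow subgroup containing $x$.
\end{proof}

\subsection{The generalised $p$-length}   \label{ss:length}
Let $F_p^*(G)$ be the preimage in $G$ of the generalised Fitting subgroup
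$F^*(G/O_{p'}(G))$. The \emph{generalised $p$-length} $h(G)$ is $0$ if $G$ is a
$p'$-group, and $1+h(G/F_p^*(G))$ otherwise. For $p$-solvable $G$ we have
$F_p^*(G)=O_{p',p}(G)$, so $h(G)$ is the $p$-length. For a chief factor $X$ of
$G$ let $I_G(X)$ be the group of elements inducing inner automorphisms on $X$.
Thus $I_G(X)=C_G(X)$ if $X$ is abelian.

\begin{lem}   \label{l:length}
 Let $N,N_1,N_2$ be normal subgroups of $G$.
 \begin{enumerate}
  \item[\rm(a)] $F_p^*(G)=\bigcap_X I_G(X)$, where $X$ may run either over all
   chief factors of order divisible by $p$, or over those between $O_{p'}(G)$
   and $F_p^*(G)$.
  \item[\rm(b)] $h(G/N)\le h(G)\le h(N)+h(G/N)$.
  \item[\rm(c)] If $N_1\cap N_2=1$, then $h(G)=\max\{h(G/N_1),h(G/N_2)\}$.
  \item[\rm(d)] If $p$ divides $|G|$, then $h(G)=1+\max_X h(G/I_G(X))$, for
   either range of $X$ in {\rm(a)}.
 \end{enumerate}
\end{lem}

\begin{proof}
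For (a) we may assume $O_{p'}(G)=1$, as this subgroup centralises all chief
factors in question. The group $F^*(G)=O_p(G)E(G)$ induces inner automorphisms
on every chief factor \cite[X.13]{HB82}. Let $I$ be the intersection over the
chief factors inside $F^*(G)$. Then $I=E(G)C_I(E(G))$. A $p'$-element of
$C_I(E(G))$ centralises $O_p(G)$, so lies in the $p$-group
$C_G(F^*(G))=Z(F^*(G))$. Hence $C_I(E(G))\le O_p(G)$ and $I=F^*(G)$.

By (a), $F_p^*(G)$ maps into $F_p^*(G/N)$. Also $F_p^*(N)\le F_p^*(G)$, and
$h(G)=h(G/N)$ if $N$ is a $p'$-group. Now (b) follows by induction. In (c),
every chief factor of $G$ is $G$-isomorphic to one of $G/N_1$ or $G/N_2$. So
$F_p^*(G)$ is the intersection of the preimages of the $F_p^*(G/N_i)$, and again
induction applies. Finally (d) follows from (a) and~(c).
\end{proof}

We call a chief factor $X$ between $O_{p'}(G)$ and $F_p^*(G)$ \emph{leading} if
$h(G/I_G(X))=h(G)-1$. Leading factors exist when $p$ divides $|G|$. If $X$ is
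leading and $x$ is picky, then $(G/C_G(X),x)$ is reduced, and
\begin{equation}   \label{e:lead}
 h(G/C_G(X))=\begin{cases} h(G)-1& \text{if $X$ is abelian,}\\
   h(G)& \text{otherwise.}\end{cases}
\end{equation}

\subsection{Simple groups}   \label{ss:simple}
The following consequences of the classification are needed only in
Section~\ref{s:all}.

\begin{thm}   \label{t:cfsg}
 Let $S$ be a non-abelian simple group of order divisible by $p$.
 \begin{enumerate}
  \item[\rm(a)] $\Out(S)$ is solvable. It has $p$-length at most $1$ unless
   $p=2$ and $S=\mathrm P\Omega_8^+(q)$ with $q$ odd. In that case $\Out(S)$ is
   the direct product of $\mathfrak S_4$ and a cyclic group, and every
   involutory automorphism mapping outside $O_{2',2}(\Out(S))$ has non-solvable
   centraliser in $S$.
  \item[\rm(b)] If $p$ is odd, an automorphism of $S$ of $p$-power order which
   centralises a Sylow $p$-subgroup is inner.
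  \item[\rm(c)] If $p\ge5$, any finite group with a self-normalising Sylow
   $p$-subgroup is solvable.
 \end{enumerate}
\end{thm}

For (a) see \cite[Thm~2.5.12, Table~4.5.1, Prop.~4.9.1]{GLS}; the involutions in
question are graph or graph-field automorphisms. Part (b) is due to Gross
\cite{Gr82} and (c) to Guralnick, Malle and Navarro \cite{GMN04}.

\section{Elements without fixed vectors}   \label{s:lin}
In this section $V\ne0$ is a finite-dimensional vector space over a field of
characteristic different from $p$. An element $x$ acting linearly on $V$ is
\emph{fixed-point-free} if $C_V(x)=0$. Nothing is required of the powers of $x$.

\subsection{Groups of symplectic type}

\begin{lem}   \label{l:blocks}
 Let $x$ be a fixed-point-free $p$-element which permutes the non-zero summands
 of a decomposition $V=\bigoplus V_i$. Then the stabiliser of $V_i$ in $\gen x$
 fixes no non-zero vector of $V_i$. In particular $y$ stabilises each $V_i$.
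\end{lem}

\begin{proof}
Otherwise the sum over the $\gen x$-orbit of such a vector is non-zero and fixed
by~$x$.
\end{proof}

\begin{lem}   \label{l:sympl}
 Let $E\le\GL(V)$ be a finite $p$-group such that $Z(E)$ consists of scalars and
 $U=E/Z(E)$ is elementary abelian. Let $x\in\GL(V)$ be a fixed-point-free
 $p$-element normalising $E$, and suppose that $d:=\dim_{\FF_p}[U,y]$ is
 positive.
 \begin{enumerate}
  \item[\rm(a)] If $p$ is odd, then $d=1$.
  \item[\rm(b)] If $p=2$, then $d=2$, $o(x)\ge4$, and $(w-1)^3=0$ on $U$.
 \end{enumerate}
\end{lem}

\begin{proof}
Lifting the representation of the $p$-group $E\gen x$, we may work over $\CC$.
The commutator map gives a non-degenerate $x$-invariant alternating form
$(\ ,\ )$ on $U$. We have $V=V_0\otimes V_1$, where $E$ acts irreducibly on $V_0$
and trivially on $V_1$, and $(\dim V_0)^2=|U|$.

We first recall a standard estimate. Any $g\in\gen x$ normalises
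$\End(V_0)\otimes1$, so $g=g_0\otimes g_1$, and we may scale $g_0,g_1$ to have
finite order. Conjugation by $g_0$ has trace $|\tr g_0|^2$ on $\End(V_0)$. A
transversal to $Z(E)$ in $E$ is a basis of this space, and $g_0$ permutes it up
to roots of unity. So $|\tr g_0|^2\le|C_U(g)|$, and
$$|\tr g|\le |[U,g]|^{-1/2}\dim V.$$

Let $o(x)=p^j$ and let $b\ge1$ be the number of Jordan blocks of $x$ on $U$ of
size greater than $p^{j-1}$. If $g\in\gen x$ has order $p^a>1$, then $\dim[U,g]$
is the rank of $(x-1)^{p^{j-a}}$, which is at least $d+b(p^{j-1}-p^{j-a})$. Since
$\sum_{g\in\gen x}\tr g=0$, we obtain
\begin{equation}   \label{e:sigma}
 p^{d/2}\le\sigma:=(p-1)\sum_{a=1}^j p^{\,a-1-b(p^{j-1}-p^{j-a})/2}.
\end{equation}
If $j=1$ then $\sigma=p-1$. If $j\ge2$ then
$\sigma\le p-1+(p^j-p)p^{-e}$ with $e=b\,p^{j-2}(p-1)/2$.

Let $p$ be odd. For $j\ge2$ we have $e\ge j$ unless $(p,j,b)=(3,2,1)$. Apart from
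this case, then, $\sigma<p$ and $d=1$. In the remaining case $\sigma=4$, so
$d\le2$, and $x$ has a single Jordan block of size $3+d$. In a symplectic group
in odd characteristic, unipotent Jordan blocks of any given odd size occur an
even number of times. So again $d=1$.

Let $p=2$. Then $j\ge2$, as a fixed-point-free involution is a scalar. For
$j=2,3,4$ the number $\sigma$ is at most $1+\sqrt2$, $2+\sqrt2$, $2+1/\sqrt2$
respectively, and for $j\ge5$ we have $\sigma\le1+(2^j-2)2^{-2^{j-3}}<3$. Thus
$d\le3$ by \eqref{e:sigma}.

The $2$-group $\gen x$ stabilises a maximal totally isotropic subspace of $U$.
Its preimage $A$ in $E$ is abelian. By Lemma~\ref{l:blocks}, $y$ stabilises each
weight space of $A$, so it centralises $A$, and by duality also $E/A$. Let
$g\in E$ and write $g^y=ga$ with $a\in A$. As $y^2=1$ we have $a^2=1$. As $g^2$
is a scalar we have $(ga)^2=g^2$, so $a$ commutes with $g$. Hence
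$(u,yu)=0$ for all $u\in U$. The bilinear form $(u,(y-1)v)$ is therefore
alternating, and its rank $d$ is even. So $d=2$. Finally
$$(u,(w-1)^3u)=(u,wu)+(u,yu)+(u,w^{-1}u)=0,$$
so $(w-1)^3$ also has even rank. This rank is the number of Jordan blocks of $w$
of size $4$. Each of them contributes $2$ to $d$, so there are none.
\end{proof}

\subsection{Involutions of small support}
Write $3^{1+2}$ for the non-abelian group of order $27$ and exponent $3$, and
$\Delta=3^{1+2}\!:\!2$ for its extension by an involution which inverts it modulo
the centre. Note that $O_2(\Delta)=1$, and that the involutions of $\Delta$ form
one conjugacy class, which generates $\Delta$.

\begin{lem}   \label{l:small}
 Let $W$ be a finite $\FF_2$-space and let $w\in\GL(W)$ have order $4$, with
 $(w-1)^3=0$ and $\dim[W,y]\le2$, where $y=w^2$. Let $F\le\GL(W)$ be a nilpotent
 group of odd order normalised by $w$, and set $Q=[F,y]$.
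 \begin{enumerate}
  \item[\rm(a)] If $F$ is abelian, then $Q=1$.
  \item[\rm(b)] If $Q\ne1$, then $Q\cong3^{1+2}$ and $Q\gen y\cong\Delta$.
   Moreover $[W,Q]$ is a simple $Q$-module of dimension $6$ with endomorphism
   field $\FF_4$, and $y$ acts trivially on $C_W(Q)$.
 \end{enumerate}
\end{lem}

\begin{proof}
We consider weight spaces in $W\otimes\overline\FF_2$. In (a), if $y$ moved a
weight of $F$, then $\gen w$ would have a regular orbit on weight spaces, and
$(w-1)^3=1+w+w^2+w^3$ would be non-zero. So $y$ centralises $F$.

In (b) we have $Q=[Q,y]$, and $Q$ is generated by elements inverted by $y$. By
(a), $y$ centralises every characteristic abelian subgroup of $Q$. So by
\cite[(24.7)]{As00}, applied to the Sylow subgroups of $Q$, we have
$Z(Q)=Q'=\Phi(Q)=C_Q(y)$. Let $\mu\ne1$ be a weight of $Z(Q)$, with weight space
$W_\mu$. There are $g,g'\in Q$ inverted by $y$ with $\mu([g,g'])\ne1$. So the
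multiset of eigenvalues of $g$ on $W_\mu$ is invariant under multiplication by a
root of unity of order at least $3$. Hence $\dim W_\mu\ge3$, and at most a third
of these eigenvalues equal~$1$. As $y$ interchanges the eigenspaces for mutually
inverse eigenvalues,
$$\dim[W_\mu,y]\ge\tfrac13\dim W_\mu\ge1.$$
Now $\mu^2\ne\mu$ is a weight as well. Since $\dim[W,y]\le2$, the only non-trivial
weights are $\mu$ and $\mu^2$, both weight spaces have dimension $3$, and $y$ is
trivial on $C_W(Z(Q))$. Then so is $Q=[Q,y]$. It follows that $|Z(Q)|=3$ and that
$Q$ is extraspecial of order $27$. If $g\in Q$ is inverted by $y$, then
$g^3\in Z(Q)$ is both inverted and centralised by $y$. So $Q$ has exponent $3$,
and all assertions follow.
\end{proof}

\subsection{A Shult type theorem}
For a finite group $H\le\GL(V)$ let $\cY(H)$ be the set of elements of order $p$
which are powers of fixed-point-free $p$-elements of $H$.

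\begin{prop}   \label{p:shult}
 Let $H\le\GL(V)$ be finite and $Y=\gen{\cY(H)}$. There is an $H$-stable set
 $\cN(H)$ of proper normal subgroups of $Y$, with intersection $Y_0$ say
 (where $Y_0=Y$ if the set is empty), such that the following hold.
 \begin{enumerate}
  \item[\rm(a)] The $p'$-elements of $Y_0$ centralise $O_p(H)$.
  \item[\rm(b)] If $p$ is odd, then for $N\in\cN(H)$ the group $Y/N$ is
   $\SL_m(p)$ or $\Sp_m(p)$ for some $m\ge2$.
  \item[\rm(c)] Let $p=2$ and $N\in\cN(H)$. Then either $F(Y/N)$ is central of
   odd order, or $Y/N\cong\Delta$. In the second case, if $x\in H$ is a
   fixed-point-free $2$-element with $y\notin N$, then $o(x)\ge4$ and $w$
   normalises $N$. If $H$ is solvable, only the second case occurs.
  \item[\rm(d)] Let $p=2$ and let $x\in H$ be a fixed-point-free $2$-element
   with $y\notin Y_0$. Then $o(x)\ge4$, and $y$ centralises every $w$-invariant
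   abelian subgroup of odd order of $Y/Y_0$.
 \end{enumerate}
\end{prop}

\begin{proof}
We may assume that the field is algebraically closed. By Thompson's critical
subgroup theorem \cite[Thm~5.3.11]{Go80}, $O_p(H)$ has a characteristic subgroup
$C$ with $C/Z(C)$ elementary abelian, on which every non-trivial
$p'$-automorphism of $O_p(H)$ acts non-trivially. Let $V=\bigoplus V_\theta$ be
the decomposition into homogeneous components for $C$. Write $H_\theta$ for the
stabiliser of $V_\theta$, $E_\theta$ for the image of $C$ in $\GL(V_\theta)$, and
$U_\theta=E_\theta/Z(E_\theta)$. By Lemma~\ref{l:blocks}, $Y\le H_\theta$ for all
$\theta$. Moreover, if $x\in H$ is a fixed-point-free $p$-element such that $y$
acts non-trivially on $U_\theta$, then Lemma~\ref{l:sympl} applies to $E_\theta$
and a generator of $\gen x\cap H_\theta$.

Let $\cN(H)$ consist of the kernels of $Y$ on the non-trivial $Y$-composition
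factors of the modules $U_\theta$. A $p'$-element of $Y_0$ centralises each
$U_\theta$ and each $Z(E_\theta)$, hence each $E_\theta$, hence $C$. This
proves (a).

If $p$ is odd, every element of $\cY(H)$ acts on each composition factor
trivially or as a transvection. By McLaughlin's theorem \cite{McL67}, an
irreducible subgroup of $\SL_m(p)$ generated by transvections is $\SL_m(p)$ or
$\Sp_m(p)$. This proves (b).

Let $p=2$. Fix $\theta$ and let $W$ be the direct sum of the
$H_\theta$-composition factors of $U_\theta$, a semisimple $Y$-module. Whenever
$x$ is a fixed-point-free $2$-element with $y$ non-trivial on $W$, we have
$o(x)\ge4$ and $w\in H_\theta$, and $w$ satisfies the hypotheses of
Lemma~\ref{l:small} on $W$. As $Y/Y_0$ is faithful on the sum of the modules $W$
for varying $\theta$, (d) follows from Lemma~\ref{l:small}(a).

For (c), let $K_i$ be the groups induced by $Y$ on the homogeneous components
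$W_i$ of $W$. Then $O_2(K_i)=1$, so $F=\prod F(K_i)\le\GL(W)$ is nilpotent of odd
order. It is normalised by $H_\theta$. For $y\in\cY(H)$ put $Q_y=[F,y]\unlhd F$
and $W_y=[W,Q_y]$. If $Q_y\ne1$, then by Lemma~\ref{l:small}(b) $W_y$ is a simple
$F$-module which is a whole homogeneous component for $F$, and $y$ acts trivially
on all the other ones.

Suppose that $F(K_i)$ is not central in $K_i$. Then $0\ne W_y\le W_i$ for some
$y\in\cY(H)$. Let $y'\in\cY(H)$. If $Q_{y'}=1$, then $y'$ acts on $W_y$ as an
$F$-endomorphism, so trivially, because $\FF_4^\times$ has odd order. If
$0\ne W_{y'}\ne W_y$, it acts trivially as well. If $W_{y'}=W_y$, then
$Q_yQ_{y'}$ embeds in a Sylow $3$-subgroup $C_3\wr C_3$ of $\GL_6(2)$. This has
only one subgroup isomorphic to $3^{1+2}$, so $Q_{y'}=Q_y$. Then $yy'$ is trivial
on $Q_y/Z(Q_y)$, so induces an inner automorphism of $Q_y$. The centraliser of
$Q_y$ in $\GL(W_y)$ is $Z(Q_y)$, so $y'$ acts on $W_y$ as an element of $Q_yy$.

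Thus $W_y$ is a simple $Y$-submodule of $W_i$, and
$K_i\cong Q_y\gen y\cong\Delta$. Finally, if $x$ is any fixed-point-free
$2$-element whose involution $y$ is non-trivial in $K_i$, we have seen that this
submodule equals $[W,[F,y]]$. So $w$ stabilises it, and normalises its kernel. A
solvable group with central Fitting subgroup of odd order has odd order, whereas
$Y/N$ is generated by involutions. This gives the last statement of (c).
\end{proof}

\section{Picky elements of $p$-solvable groups}   \label{s:solv}

\subsection{Reduction to linear groups}
The next lemma holds for arbitrary finite groups.

\begin{lem}   \label{l:red}
 Let $(G,x)$ be reduced, let $X$ be an abelian leading factor of $G$ and set
 $G_1=G/C_G(X)$. There are a subgroup $L\le G$ containing $x$, and an $L$-chief
 factor $V$ of an $L$-invariant subgroup of $O_{p'}(G)$ of prime power order,
 such that $H=L/C_L(V)$ has the following properties.
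 \begin{enumerate}
  \item[\rm(a)] $x$ is fixed-point-free on $V$.
  \item[\rm(b)] The natural map $L\to G_1$ is surjective and factors through
   $H$. It kills every normal subgroup of $H$ whose $p'$-elements centralise
   $O_p(H)$.
  \item[\rm(c)] $(V\rtimes H,x)$ is reduced and $h(V\rtimes H)\ge h(G)$.
 \end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the Sylow subgroup containing $x$, $N=O_{p'}(G)$ and
$R=P\cap O_{p',p}(G)$. Since $C_{NR}(N)=Z(N)\times C_R(N)$ is normal in $G$, we
have $C_R(N)=1$. For each prime $r\ne p$ choose a $P$-invariant Sylow
$r$-subgroup $T_r$ of $N$, and put $L_r=N_G(R)\cap N_G(T_r)\ge P$. As $C_N(R)$ is
transitive on the $R$-invariant Sylow $r$-subgroups of $N$, the Frattini argument
gives $G=N\,N_G(R)=NL_r$.

For every $L_r$-chief factor $V$ of $T_r$ the group $NC_R(V)$ is therefore normal
in $G$. By coprime action these groups, for all $r$ and $V$, intersect in $N$.
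Now $X$ is $G$-isomorphic to a chief factor of $NR/N$, hence to one of
$NR/NC_R(V)$ for some $r$ and $V$. Take $L=L_r$. Then $X$ is $L$-isomorphic to a
chief factor of $H$ inside $R/C_R(V)\le O_p(H)$, and $L/C_L(X)\cong G_1$. A normal
subgroup of $H$ as in (b) induces a $p$-group on $X$, so acts trivially. This
proves (b).

Since $R$ acts non-trivially on $V$ we have $C_V(R)=0$, and
Lemma~\ref{l:picky}(b) with coprime action gives $C_V(x)=C_V(P)=0$. Part (c)
follows from Lemmas~\ref{l:picky} and~\ref{l:length}(d).
\end{proof}

\begin{prop}   \label{p:five}
 Let $p\ge5$ and let $(G,x)$ be reduced, with $G$ $p$-solvable and $o(x)=p^n$.
 Then $h(G)\le n$.
\end{prop}

\begin{proof}
We may assume $h(G)\ge1$, and so $n\ge1$. Take $G_1$ and $H$ as in
Lemma~\ref{l:red}. By Proposition~\ref{p:shult}(b) the set $\cN(H)$ is empty. So
the image of $y$ in $H$ lies in $Y_0$, and is trivial in $G_1$. By induction on
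$n$ and \eqref{e:lead} we get $h(G)-1\le n-1$.
\end{proof}

\subsection{The prime $2$}
Here $y$ can survive in $G_1$. We record the structure that results and carry it
through the induction.

\begin{defn}
 A $2$-element $x\in G$ is \emph{exceptional} if $o(x)\ge4$ and there are a
 normal subgroup $Y$ of $G$ containing $y$ and a $G$-stable set $\cN$ of normal
 subgroups of $Y$ such that
 \begin{enumerate}
  \item[(1)] $\bigcap_{N\in\cN}N=1$, and $Y/N\cong\Delta$ for all $N\in\cN$; and
  \item[(2)] $w$ normalises every $N\in\cN$ which does not contain $y$.
 \end{enumerate}
\end{defn}

\begin{thm}   \label{t:two}
 Let $p=2$, let $G$ be solvable, let $x\in G$ be picky of order $2^n$, and set
 $k=h(G/O_2(G))$. Then
 \begin{enumerate}
  \item[\rm(a)] $k\le n$; and
  \item[\rm(b)] $k\le n-1$ if $x$ is exceptional.
 \end{enumerate}
\end{thm}

\begin{proof}
We prove both parts by induction on $n$, the case $n=0$ being clear. We may
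assume $O_2(G)=1$; for (b) note that $Y\cap O_2(G)=1$. We may also assume $k\ge1$.
Take $G_1,L,V,H$ as in Lemma~\ref{l:red}, so that $O_2(G_1)=1$ and $h(G_1)=k-1$.

We begin with (b). If $y$ acts trivially on $V$, then $k\le n-1$ by
Lemma~\ref{l:red}(c) and induction. So assume that it does not.

\smallskip
\emph{Step 1: decomposing $V$.} We have $V=[V,Y\cap L]$, so $V$ is $L$-isomorphic
to a section of a subgroup of $Y$ of odd order, hence to a section of $O_3(Y)$.
This group embeds $L$-equivariantly in $\prod_{N\in\cN}Q_N$, where
$Q_N=O_3(Y/N)$. As $Y$ centralises $\prod Z(Q_N)$, the module $V$ is an
$L$-composition factor of
$$M=\bigoplus_{N\in\cN}M_N,\qquad M_N=Q_N/Z(Q_N)\cong\FF_3^2.$$
The group $Y\cap L$ acts on $M_N$ through a character $\eps_N$ with values
$\pm1$. Let $V=\bigoplus V_\eps$ be the decomposition into its non-zero weight
spaces, which $L$ permutes transitively. Let $L_\eps$ be the stabiliser of $\eps$
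and $H_\eps$ its image in $\GL(V_\eps)$. Then $V_\eps$ is an $L_\eps$-subquotient
of $M_\eps=\bigoplus_{\eps_N=\eps}M_N$.

\smallskip
\emph{Step 2: for every $\eps$ we have $w\in L_\eps$, and $w$ maps into
$O_2(H_\eps)\cup\cY(H_\eps)$.} Suppose first that $\eps(y)=-1$. If $\eps_N=\eps$
then $y\notin N$, so $w$ normalises $N$, and acts on $M_N$ with square $-1$. All
elements of $\GL_2(3)$ with square $-1$ lie in $O_2(\GL_2(3))$. So $w\in L_\eps$
acts on $M_\eps$ as an element of the $2$-group $\prod O_2(\GL(M_N))$, which is
normalised by $L_\eps$. Hence $w$ maps into $O_2(H_\eps)$.

Now let $\eps(y)=1$. By Lemma~\ref{l:blocks}, a generator $x_\eps$ of
$\gen x\cap L_\eps$ is fixed-point-free on $V_\eps$. As $y$ acts trivially there,
$w\in\gen{x_\eps}$. The image of $w$ in $H_\eps$ is trivial, or else it is the
involution in the image of $\gen{x_\eps}$.

\smallskip
\emph{Step 3: passing to the next layer.} Choose the sets $\cN(H_\eps)$ of
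Proposition~\ref{p:shult} so that they are permuted by $L$, and write
$Y_\eps=\gen{\cY(H_\eps)}$. Since $O_2(\Delta)=1$, each $N\in\cN(H_\eps)$ defines
a surjection $Y_\eps O_2(H_\eps)\to Y_\eps/N\cong\Delta$ with kernel
$NO_2(H_\eps)$. Let $\tilde Y$ be the normal closure of $w$ in $L$. By Step~2 it
lies in every $L_\eps$ and maps into $Y_\eps O_2(H_\eps)$. So we obtain
homomorphisms
$$\pi_{\eps,N}:\tilde Y\to\Delta.$$
Their images are normal and generated by $2$-elements, so each $\pi_{\eps,N}$ is
trivial or surjective. Let $\tilde\cN$ be the $L$-stable set of kernels of the
surjective ones, and $\tilde Y_0\le\tilde Y$ its intersection. Note that
$y=w^2\in\tilde Y_0$.

Let $g\in\tilde Y_0$ have odd order. By Proposition~\ref{p:shult}(a) it
centralises every $O_2(H_\eps)$. So it centralises the subgroup $R_0$ of $O_2(H)$
stabilising all $V_\eps$. Since $g$ itself stabilises all $V_\eps$, it also
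centralises $O_2(H)/R_0$, and therefore $O_2(H)$. By Lemma~\ref{l:red}(b), $G_1$
is a quotient of $L/\tilde Y_0$.

If $w\in\tilde Y_0$, then $k-1\le n-2$ by (a) for smaller $n$. Otherwise $x$ has
order $2^{n-1}$ in $L/\tilde Y_0$, and its involution there is $w$. We claim that
$x$ is exceptional in $L/\tilde Y_0$, with respect to $\tilde Y$ and $\tilde\cN$.
Indeed, suppose $\pi_{\eps,N}(w)\ne1$. Then $w$ does not map into $O_2(H_\eps)$.
By Step~2, $\eps(y)=1$ and the kernel of $\gen{x_\eps}$ on $V_\eps$ is $\gen y$.
By Proposition~\ref{p:shult}(c), $\gen{x_\eps}$ has a subgroup of order $8$, and
this normalises $N$, hence the kernel of $\pi_{\eps,N}$. This proves the claim.
Now (b) for $n-1$ gives $k-1\le n-2$, and (b) is proved.

\smallskip
For (a), apply Proposition~\ref{p:shult} to $H\le\GL(V)$. Then $G_1$ is a
quotient of $H/Y_0$. If $x$ has order less than $2^n$ in $H/Y_0$, then
$k-1\le n-1$ by induction. Otherwise $x$ is exceptional in $H/Y_0$ by
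Proposition~\ref{p:shult}(c), and the same inequality follows from (b).
\end{proof}

\section{Arbitrary finite groups}   \label{s:all}

\subsection{Orbits of Sylow subgroups}

\begin{prop}   \label{p:perm}
 Let $p$ be odd and let $K$ be a permutation group. If all orbits of a Sylow
 $p$-subgroup $P$ of $K$ have length at most $p^m$, then $h(K)\le m$.
\end{prop}

\begin{proof}
We use induction on the sum of order and degree. By Lemma~\ref{l:length}(c) we
may assume that $K\ne1$ is transitive. Suppose that $K$ is imprimitive, and let
$B$ be its kernel on a non-trivial block system. Let $p^a$ be the largest length
of a $P$-orbit on blocks. On each block $P\cap B$ induces a Sylow subgroup of the
group induced by $B$, so the largest length $p^b$ of its orbits in a block is the
same for all blocks. Hence $a+b\le m$, and $h(K)\le h(B)+h(K/B)\le b+a$ by
induction and Lemma~\ref{l:length}.

So let $K$ be primitive, with point stabiliser $K_0$. For any minimal normal
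subgroup $M$ we have $K=MK_0$, so $h(K/M)\le h(K_0)\le m$. By
Lemma~\ref{l:length} we may therefore assume that $M$ is unique and of order
divisible by $p$. If $M$ is a $p$-group, then the degree is at most $p^m$. The
orbits of a Sylow subgroup of $K_0$ then have length at most $p^{m-1}$, and
$h(K)\le1+h(K_0)\le m$.

Finally let $M=S_1\times\cdots\times S_t$ with $S_i$ non-abelian simple. Let $B$
be the kernel of $K$ on the set of factors, $Q=P\cap B$ and $D_i=P\cap S_i$. If
$B/M$ is a $p'$-group set $c=1$ and $A_i=D_i$. Otherwise set $c=2$ and
$A_i=[D_i,Q]$. By Theorem~\ref{t:cfsg}(a) we have $h(B)\le c$. If $c=2$, then by
transitivity on the factors $Q$ induces non-inner automorphisms on each $S_i$. So
$A_i\ne1$ in both cases, by Theorem~\ref{t:cfsg}(b).

Let $S_i$ lie in a longest $P$-orbit of factors, of length $p^a$. By induction
$h(K/B)\le a$, so it suffices to show $a+c\le m$. Choose $z\in A_i$ of order $p$
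and central in $N_P(S_i)$. Its $P$-conjugates generate an elementary abelian
group $A$ of rank $p^a$, centralised by $Q$, with $|C_A(P)|=p$. Take a $P$-orbit
$\Omega$ of points on which $C_A(P)$ acts non-trivially. Then $A$ is faithful on
$\Omega$. An elementary abelian $p$-group acting faithfully on $\Omega$ has rank
at most $|\Omega|/p$, so $|\Omega|\ge p^{a+1}$. As $p$ is odd, equality forces
$A$ to be generated by $p^a$ disjoint $p$-cycles, and then $A$ is its own
centraliser in the symmetric group on $\Omega$. In that case $Q$ induces an
abelian group on $\Omega$. This is impossible when $c=2$, for then $A\le Q'$. So
$p^{a+c}\le|\Omega|\le p^m$.
\end{proof}

\subsection{Non-abelian chief factors}

\begin{prop}   \label{p:nonab}
 Let $x\in G$ be picky of order $p^n$. Let $X=S_1\times\cdots\times S_t$ be a
 non-abelian chief factor of order divisible by $p$, and $\bar G=G/I_G(X)$.
 \begin{enumerate}
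  \item[\rm(a)] $y\in O_{p',p}(\bar G)$.
  \item[\rm(b)] If $p\ge5$, then $h(\bar G)\le n$. If in addition $\Out(S_1)$ is
   a $p'$-group, then $h(\bar G)\le n-1$.
 \end{enumerate}
\end{prop}

\begin{proof}
We may assume $C_G(X)=1$ and $X\unlhd G$. Let $B$ be the kernel of $G$ on
$\{S_1,\ldots,S_t\}$. Then $B/X$ embeds in $\prod\Out(S_i)$, and $y\in B$ by
Lemma~\ref{l:comp}.

If (a) fails, then $y$ maps outside $O_{p',p}(\Out(S_i))$ for some $i$. So we are
in the exceptional case of Theorem~\ref{t:cfsg}(a), and
$\Out(S_i)/O_{2',2}(\Out(S_i))\cong\mathfrak S_3$. The stabiliser of $S_i$ in
$\gen x$ embeds in this quotient, so equals $\gen y$. By Lemma~\ref{l:comp},
$C_{S_i}(y)$ normalises a Sylow $2$-subgroup of $S_i$. It is thus solvable,
contrary to Theorem~\ref{t:cfsg}(a).

For (b) let $P$ be the Sylow subgroup containing $x$, $D_i=P\cap S_i$,
$D=\prod D_i$ and $P_i=N_P(S_i)$. Put $T_i=N_{S_i}(D_i)/D_i$. Then $T=\prod T_i$
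is a normal $p'$-subgroup of $N_G(D)/D$, so $C_T(x)=C_T(P)$ by
Lemma~\ref{l:picky}. By Theorem~\ref{t:cfsg}(c) the Sylow subgroup $P_i$ of
$S_iP_i$ is not self-normalising, so $P_i$ fixes some $1\ne u\in T_i$. The product
of the distinct $\gen x$-conjugates of $u$ is fixed by $x$, hence by $P$.
Therefore the $\gen x$-orbit of $S_i$ is a $P$-orbit. It has length at most
$p^{n-1}$, and Proposition~\ref{p:perm} gives $h(G/B)\le n-1$. Since
$h(B/X)\le1$, with $h(B/X)=0$ if $\Out(S_1)$ is a $p'$-group, (b) follows.
\end{proof}

\subsection{The general bounds}

\begin{thm}   \label{t:gen}
 Let $(G,x)$ be reduced, with $o(x)=p^n$ and $h(G)=k$. Then $k\le2n$. If $p\ge5$,
 then $k\le n+1$.
\end{thm}

\begin{proof}
If $n=0$ then $k=0$. So for $p\ge5$ only the second bound needs proof. We use
induction on $n$, and may assume $k\ge2$. Let $X$ be a leading factor of $G$.

Suppose that $X$ is non-abelian, and let $\bar G=G/I_G(X)$. For $p\ge5$,
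Proposition~\ref{p:nonab}(b) gives $k-1\le n$. For $p\le3$, the pair
$(\bar G/O_{p',p}(\bar G),x)$ is reduced, $y$ is trivial in it by
Proposition~\ref{p:nonab}(a), and induction gives $k-2\le2(n-1)$.

So let $X$ be abelian. Take $G_1$ and $H$ from Lemma~\ref{l:red}, and $Y,Y_0$ from
Proposition~\ref{p:shult}. Then $G_1$ is a quotient of $H/Y_0$, and $(G_1,x)$ is
reduced with $h(G_1)=k-1$. If $y$ is trivial in $G_1$ we are done by induction,
so assume that it is not. Let $Y_1\ni y$ be the image of $Y$ in $G_1$, and let
$X_1$ be a leading factor of $G_1$. We shall use that the simple groups
$\PSL_m(p)$ and $\PSp_m(p)$, for $p$ odd, have outer automorphism groups of order
prime to $p$, and that their Sylow $p$-subgroups are not self-normalising.

\smallskip
\emph{Case $p\ge5$.} By Proposition~\ref{p:shult}(b), $Y/Y_0$ is a subdirect
product of quasi-simple groups $\SL_m(p)$ and $\Sp_m(p)$. As it is generated by
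$p$-elements, it is a central product of quasi-simple groups. So $Y_1$ is a
product of components of $G_1$ of order divisible by $p$, and centralises
$O_{p'}(G_1)$. If $X_1$ is abelian, apply Lemma~\ref{l:red} to $G_1$. Since $y$
acts trivially on the resulting module, part (c) of that lemma and induction give
$k-1\le n$. If $X_1$ is non-abelian and centralised by $y$, the same follows from
\eqref{e:lead}. Otherwise the simple factors of $X_1$ are composition factors of
$Y_1$, and Proposition~\ref{p:nonab}(b) gives $k-2\le n-1$.

\smallskip
\emph{Case $p=3$.} If $y$ centralises $X_1$, then $k-2\le2(n-1)$ by \eqref{e:lead}
and induction. So assume that it does not. By Proposition~\ref{p:shult}(b),
$Y_1/O_{3'}(Y_1)$ is a direct product of simple groups $C_3$, $\PSL_m(3)$ and
$\PSp_m(3)$. Thus $Y_1\le F_3^*(G_1)$. Hence $X_1$ is non-abelian, with simple
factors from this list, and $y\in X_1$ in $G_2=G_1/C_{G_1}(X_1)$. Let $D\ni y$ be
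the Sylow $3$-subgroup of $X_1$ normalised by $x$, and $G_3=N_{G_2}(D)/D$. Then
$G_3$ is an extension of the $3'$-group $T=N_{X_1}(D)/D$ by $G_2/X_1$, so
$h(G_3)=k-2$. Each simple factor of $X_1$ contributes non-trivially to $T$. As
$O_3(G_3)$ centralises $T$, it normalises each simple factor, and so is trivial
because their outer automorphism groups are $3'$-groups. Thus $(G_3,x)$ is reduced
with $y$ trivial, and $k-2\le2(n-1)$.

\smallskip
\emph{Case $p=2$.} Here we work with $\hat G=(H/Y_0)/O_2(H/Y_0)$, which has $G_1$
as a quotient. So $(\hat G,x)$ is reduced and $h(\hat G)\ge k-1$. By
Proposition~\ref{p:shult}(c), $\hat Y=Y/Y_0$ is a subdirect product of copies of
$\Delta$ and of groups whose solvable radical is central of odd order. Hence
$\hat Y$ embeds as a normal subgroup of $\hat G$, the group
$[O_{2',2}(\hat Y),\hat Y]$ has odd order, and every perfect subgroup of $\hat Y$
centralises $O_{2'}(\hat Y)$. Also $n\ge2$ by Proposition~\ref{p:shult}(d).

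Let $\hat X$ be a leading factor of $\hat G$. If $y$ centralises it, then again
$k-2\le2(n-1)$. So assume that it does not. Then $\hat X$ is covered by
$\hat Y\cap F_2^*(\hat G)$. If it were abelian, it would be isomorphic to a chief
factor inside $O_{2',2}(\hat Y)$ and so be centralised by $\hat Y$. So $\hat X$
is non-abelian. Let $M/O_{2'}(\hat G)$ be the product of the components of
$\hat G/O_{2'}(\hat G)$ belonging to $\hat X$, and $E$ the last term of the
derived series of $M\cap\hat Y$. Then $E$ centralises $O_{2'}(E)$, so it is a
central product of quasi-simple groups $E_1,\ldots,E_t$ covering the simple
factors of $\hat X$.

We claim that $w$ normalises each $E_i$. If not, then by Lemma~\ref{l:comp} the
stabiliser of $E_i$ in $\gen x$ is $\gen y$, and acts non-trivially. By the
Baer--Suzuki theorem $y$ inverts an element $1\ne g\in E_i$ of odd order. But then
$\gen{g,g^w}$ is abelian and $w$-invariant, contrary to
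Proposition~\ref{p:shult}(d).

By the claim and Theorem~\ref{t:cfsg}(a), $w$ lies in a solvable normal subgroup
of $2$-length at most $2$ of $\bar G=\hat G/I_{\hat G}(\hat X)$. So $w$ is trivial
in $\bar G/O_{2',2,2',2}(\bar G)$. This group forms a reduced pair with $x$, and
has generalised $2$-length at least $k-4$. By induction $k-4\le2(n-2)$.
\end{proof}

\section{Examples and conclusion}   \label{s:ex}

\subsection{Extremal groups}

\begin{lem}   \label{l:wreath}
 Let $(G,x)$ be reduced. Then there is a reduced pair $(G^+,x^+)$ with
 $o(x^+)=p\,o(x)$ and $h(G^+)=h(G)+1$, such that $G^+$ is solvable if $G$ is.
\end{lem}

\begin{proof}
Let $H=C_p\wr G$ be the regular wreath product. Its base group is
self-centralising and equals $O_p(H)$, so $h(H)=h(G)+1$. For a prime
$r\equiv1\pmod p$, the group $H$ acts faithfully by monomial matrices on
$V=\FF_r^{|G|}$. Choose a preimage $x^+\in H$ of $x$ for which the product of the
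non-zero entries along each cycle is different from $1$. Then $x^+$ has order
$p\,o(x)$ and is fixed-point-free. By Lemma~\ref{l:picky}(c) it is picky in
$G^+=V\rtimes H$, and clearly $O_p(G^+)=1$.
\end{proof}

\begin{exmp}   \label{ex:weil}
Let $p$ be odd, $E$ the extraspecial group of order $p^3$ and exponent $p$, and
$H=E\rtimes\SL_2(p)$ with the natural action. Then $h(H)=2$, and $H$ is solvable
for $p=3$. The Weil representation of $H$ is faithful of degree $p$, and an
element $t\in\SL_2(p)$ of order $p$ has trace of absolute value $\sqrt p$ in it
\cite{Ge77}. As this trace is non-zero, some $p$th root of unity is not an
eigenvalue of $t$. So for a suitable $z\in Z(E)$ the element $x=tz$ of order $p$
is fixed-point-free. Realise the representation on $V=\FF_r^p$ for a prime
$r\equiv1\pmod{|H|}$. Since $x$ generates a Sylow $p$-subgroup of $H/E$,
Lemma~\ref{l:picky}(c) shows that $(V\rtimes H,x)$ is reduced. It has $o(x)=p$ and
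generalised $p$-length $2$.
\end{exmp}

\subsection{Proofs of Theorems~\ref{t:solv} and~\ref{t:all} and of Corollary~\ref{c:aut}}

\begin{proof}[Proof of Theorems~\ref{t:solv} and~\ref{t:all}]
The inequality in Theorem~\ref{t:solv} is Proposition~\ref{p:five} for $p\ge5$ and
Theorem~\ref{t:two}(a) for $p=2$. Those in Theorem~\ref{t:all} are
Theorem~\ref{t:gen}. Repeated use of Lemma~\ref{l:wreath}, starting from the
trivial group, gives solvable groups with $o(x)=p^k$ for all $p$ and $k$. Starting
instead from Example~\ref{ex:weil} gives $o(x)=p^{k-1}$ for all odd $p$ and all
$k\ge2$, and these groups are solvable when $p=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:aut}]
Take a chief series of $\Gamma=G\rtimes\gen\alpha$ through $G$. Each factor is a
$2$-group, or a group of odd order on which $\alpha$ has no non-trivial fixed
points. By Lemma~\ref{l:picky}(c), $\alpha$ is picky in $\Gamma$. So
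$\Gamma/O_2(\Gamma)$ has $2$-length at most $n$ by Theorem~\ref{t:two}(a), and
$G\le\Gamma$ has $2$-length at most $n+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As00}
{\sc M. Aschbacher}, \emph{Finite Group Theory}. Second edition. Cambridge
  University Press, Cambridge, 2000.

\bibitem{Br79}
{\sc E. G. Bryukhanova}, The $2$-length and $2$-period of a finite solvable
  group. \emph{Algebra and Logic \bf18} (1979), 5--20.

\bibitem{Es87}
{\sc A. Espuelas}, A noncoprime Shult type theorem. \emph{Math. Z. \bf196}
  (1987), 323--329.

\bibitem{Ge77}
{\sc P. G\'erardin}, Weil representations associated to finite fields.
  \emph{J. Algebra \bf46} (1977), 54--101.

\bibitem{Go80}
{\sc D. Gorenstein}, \emph{Finite Groups}. Second edition. Chelsea, New York,
  1980.

\bibitem{GLS}
{\sc D. Gorenstein, R. Lyons, and R. Solomon}, \emph{The Classification of the
  Finite Simple Groups. Number 3}. American Mathematical Society, Providence,
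  RI, 1998.

\bibitem{Gr65}
{\sc F. Gross}, The $2$-length of a finite solvable group. \emph{Pacific J.
  Math. \bf15} (1965), 1221--1237.

\bibitem{Gr82}
{\sc F. Gross}, Automorphisms which centralize a Sylow $p$-subgroup.
  \emph{J. Algebra \bf77} (1982), 202--233.

\bibitem{GMN04}
{\sc R. M. Guralnick, G. Malle, and G. Navarro}, Self-normalizing Sylow
  subgroups. \emph{Proc. Amer. Math. Soc. \bf132} (2004), 973--979.

\bibitem{HH56}
{\sc P. Hall and G. Higman}, On the $p$-length of $p$-soluble groups and
  reduction theorems for Burnside's problem. \emph{Proc. London Math. Soc. (3)
  \bf6} (1956), 1--42.

\bibitem{HB82}
{\sc B. Huppert and N. Blackburn}, \emph{Finite Groups III}. Springer-Verlag,
  Berlin, 1982.

\bibitem{MMM24}
{\sc A. Mar\'oti, J. Mart\'inez, and A. Moret\'o}, Covering the set of
  $p$-elements in finite groups by Sylow $p$-subgroups. \emph{J. Algebra
  \bf638} (2024), 840--861.

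\bibitem{McL67}
{\sc J. McLaughlin}, Some groups generated by transvections. \emph{Arch. Math.
  \bf18} (1967), 364--368.

\bibitem{Mo26}
{\sc A. Moret\'o}, Alperin's main problem of block theory. Preprint.
  arXiv:2605.11988, 2026.

\bibitem{Ra73}
{\sc A. Rae}, Sylow $p$-subgroups of finite $p$-soluble groups. \emph{J. London
  Math. Soc. (2) \bf7} (1973), 117--123.

\bibitem{Sh65}
{\sc E. Shult}, On groups admitting fixed point free abelian operator groups.
  \emph{Illinois J. Math. \bf9} (1965), 701--720.

\end{thebibliography}
\end{document}
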